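\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\len}[1]{\|#1\|}
\newcommand{\rc}{\rho_{\mathrm{conv}}}
\DeclareMathOperator{\artanh}{artanh}

\title{The worst-case Delaunay dilation in convex position\\
is greater than $1.5894$ and less than the unrestricted worst case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be the supremum of the dilations of Delaunay triangulations of finite planar point sets, and let $\rc$ be the supremum over sets in convex position. Bose, Devroye, L\"offler, Snoeyink and Verma proved that $\rc>1.5810$ and left open whether $\rc=\rho$. The constant $\rho$, which lies between $1.5932$ and $1.5949$, has recently been determined, but their lower bound for $\rc$ has stood. We construct point sets in convex position with dilation greater than $1.5894$. We also answer their question by proving that $\rc<\rho$.
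\end{abstract}

\section{Introduction}

This paper improves both the lower and the upper bound on the dilation of Delaunay triangulations of points in convex position. For vertices $s,t$ of a triangulation, let $d(s,t)$ be the Euclidean length of a shortest path between them along edges. The \emph{dilation}, or stretch factor, of the triangulation is the maximum of $d(s,t)/\len{st}$ over all pairs of distinct vertices.

A triangulation of a finite set $P$ is \emph{Delaunay} if no triangle has a point of $P$ strictly inside its circumcircle. Equivalently, the two angles opposite each interior edge sum to at most $\pi$. When $P$ has several Delaunay triangulations we allow any of them. The set $P$ is in \emph{convex position} if it lies on the boundary of its convex hull, and in \emph{strictly} convex position if moreover no three of its points are collinear. We write $\rho$ for the supremum of the dilation over all planar Delaunay triangulations, and $\rc$ for the supremum over those of sets in convex position.

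Dobkin, Friedman and Supowit~\cite{dfs} proved that $\rho$ is finite. Their bound was lowered to $2.42$ by Keil and Gutwin~\cite{kg}, to $1.998$ by Xia~\cite{xia}, and to $1.5949$ by Mo, Cheng and Ding~\cite{mcd}. From below, Chew~\cite{chew} obtained $\pi/2$, Bose et al.~\cite{bdlsv} obtained $1.5846$, and Xia and Zhang~\cite{xz} obtained $1.5932$. Very recently, \cite[Theorem~1]{ram} identified $\rho$ as the solution of a system of equations and showed that no finite point set attains it.

These results leave the convex case open. The upper bounds proved specifically for it~\cite{ckx,tan} have been overtaken by the trivial inequality $\rc\le\rho$. The examples giving $1.5846$ and $1.5932$ are not convex, and the best lower bound that we know of is still $\rc>1.5810$, from a set of $222$ points on two semicircles~\cite{bdlsv}. Bose et al.\ also raised the question of whether sets in convex position can approach the unrestricted worst case. We prove that
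\[
1.5894<\rc<\rho .
\]

Section~\ref{sec:lower} gives the first inequality. Like Xia and Zhang~\cite{xz}, who extended the balancing of paths in~\cite{bdlsv}, we use a long chain of circles whose common chords all lie on shortest paths. The new ingredient is a chain of cyclic quadrilaterals standing on a common line, which keeps the paths balanced without destroying convexity. Section~\ref{sec:upper} gives the second inequality. We cut a convex example at a suitable scale and add four points that increase its dilation by an amount independent of the number of points. Neither proof needs a computer. We do not determine the exact value of $\rc$.

\section{A convex construction with dilation greater than 1.5894}\label{sec:lower}

We identify the plane with $\mathbb C$. The building block is a cyclic quadrilateral in which the two routes between a pair of opposite corners are equally long.

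\begin{obs}\label{obs:quad}
Let $\pi/2>\theta>\theta'>0$, and put $T=\tan(\theta/2)$, $T'=\tan(\theta'/2)$ and $h=(T-T')/(1-TT')$. Let
\[
b=0,\qquad b'=TT'h,\qquad a=b+Te^{i\theta},\qquad a'=b'+T'e^{i\theta'} .
\]
Then $a-a'=he^{i(\theta+\theta')}$. The quadrilateral $bb'a'a$ is convex and cyclic, and
\[
\len{aa'}+\len{a'b'}=\len{ab}+\len{bb'} .
\]
\end{obs}

\begin{proof}
Use $e^{i\theta}=(1+iT)/(1-iT)$ and the same formula for $\theta'$. After multiplication by $(1-iT)(1-iT')$, both $Te^{i\theta}-T'e^{i\theta'}$ and $h\,(TT'+e^{i(\theta+\theta')})$ become
\[
(T-T')\bigl(1+TT'+i(T+T')\bigr).
\]
This gives the formula for $a-a'$. The four sides therefore have directions $0$, $\theta'$, $\theta+\theta'$ and $\pi+\theta$. So the quadrilateral is convex, and its opposite angles at $b$ and $a'$ are $\theta$ and $\pi-\theta$. The last claim is the identity $h+T'=T+TT'h$.
\end{proof}

\paragraph{The points.}
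Fix integers $k,n\ge1$ and angles $\pi/2>\theta_0>\theta_1>\dots>\theta_n>0$. Put
\[
T_j=\tan\frac{\theta_j}{2},\qquad
h_j=\frac{T_j-T_{j+1}}{1-T_jT_{j+1}},\qquad
\gamma=\pi-\theta_0-\theta_1,\qquad
\lambda=\frac{2\sin\theta_1}{T_0}.
\]
The points $p(\theta)=2\sin\theta\,e^{-i\theta}$ lie on the unit circle centered at $-i$. Place $k+1$ evenly spaced points on its arc from $p(\pi/2)=-2i$ to $b_{-1}=p(\theta_0)$, including both ends. This arc has length $\pi-2\theta_0$. Let $b_0=p(\theta_1)$, so that $b_0-b_{-1}=2\sin(\theta_0-\theta_1)\,e^{i\gamma}$. Continue along the line through these two points by setting
\[
b_{j+1}=b_j+\lambda T_jT_{j+1}h_j\,e^{i\gamma}\quad(0\le j<n),
\qquad
a_j=b_j+\lambda T_j\,e^{i(\gamma+\theta_j)}\quad(0\le j\le n).
\]
Note that $a_0=0$, which also lies on the circle. Let $P$ consist of all these points and their mirror images in the imaginary axis. Let $t=b_n$, and let $s$ be its mirror image. See Figure~\ref{fig:poly}.

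\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=3,line join=round]
\foreach \m in {1,-1}{
\begin{scope}[xscale=\m]
\draw[gray] (0,0)--(0,-2) (0,0)--(0.3707,-1.9287)
 (0,0)--(0.6887,-1.7251) (0,0)--(0.9084,-1.4181);
\draw[gray] (0.9962,-1.0871)--(0.3799,0) (1.0196,-0.9987)--(0.7041,-0.1233)
 (1.0326,-0.95)--(0.9359,-0.3435) (1.0385,-0.9276)--(1.0523,-0.6242);
\draw[thick] (0,0)--(0.9962,-1.0871) (0.3799,0)--(1.0196,-0.9987)
 (0.7041,-0.1233)--(1.0326,-0.95) (0.9359,-0.3435)--(1.0385,-0.9276);
\draw[thick] (0,-2)--(0.3707,-1.9287)--(0.6887,-1.7251)--(0.9084,-1.4181)
 --(1.0404,-0.9205)--(1.0523,-0.6242)--(0.9359,-0.3435)
 --(0.7041,-0.1233)--(0.3799,0)--(0,0);
\end{scope}}
\fill (1.0404,-0.9205) circle (0.018) (-1.0404,-0.9205) circle (0.018);
\node[above] at (0,0) {$a_0$};
\node[above] at (0.3799,0) {$a_1$};
\node[right] at (1.0523,-0.6242) {$a_n$};
\node[right] at (1.05,-0.9) {$t=b_n$};
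\node[left] at (-1.05,-0.9) {$s$};
\node[right] at (1.0,-1.12) {$b_0$};
\node[right] at (0.91,-1.45) {$b_{-1}$};
\end{tikzpicture}
\caption{The construction with $k=3$ and $n=4$. The points $b_{-1},b_0,\dots,b_n$ are collinear.}
\label{fig:poly}
\end{figure}

By Observation~\ref{obs:quad}, the path $-2i,\dots,b_{-1},b_0,\dots,b_n,a_n,\dots,a_0$ has the following edge directions. The first $k$ increase within $(0,\pi-2\theta_0)$. They are followed by $\gamma$, repeated, and then by
\[
\gamma+\theta_n<\gamma+\theta_n+\theta_{n-1}<\dots<\gamma+\theta_1+\theta_0=\pi .
\]
The directions never decrease, so this path and its mirror image bound a convex polygon. Thus $P$ is in convex position.

\paragraph{The triangulation.}
The chords $a_jb_j$ and their mirror images cut the polygon into a central cell, which is inscribed in the unit circle, and $2n$ cyclic quadrilaterals. Triangulate the central cell by a fan from $a_0$. Split $b_jb_{j+1}a_{j+1}a_j$ by the diagonal $b_ja_{j+1}$, and do the same in the mirror image.

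For an edge inside a cell, the two opposite angles sum to exactly $\pi$. For an edge $a_jb_j$ with $0\le j<n$, the inscribed angle theorem shows that the opposite angles equal $\angle a_jb_{j-1}b_j$ and $\angle a_jb_{j+1}b_j$. These are two angles of the triangle $a_jb_{j-1}b_{j+1}$, so their sum is less than $\pi$. Hence the triangulation is Delaunay.

\paragraph{The shortest path.}
Assume that the boundary path from $-2i$ to $b_0$ is at least as long as $a_0b_0$, that is,
\begin{equation}\label{eq:cond}
2k\sin\frac{\pi-2\theta_0}{2k}+2\sin(\theta_0-\theta_1)\ \ge\ 2\sin\theta_1 .
\end{equation}
We define a function $f$ on $P$ that changes along each edge by at most the length of that edge. Let $f(a_j)$ be the length of the path $a_0a_1\cdots a_j$, and let $f(b_j)=f(a_j)+\len{a_jb_j}$, for $0\le j\le n$. For a vertex $v$ of the boundary path from $-2i$ to $b_0$, at distance $L(v)$ from $b_0$ along this path, let
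\[
f(v)=\max\{0,\ \len{a_0b_0}-L(v)\}.
\]
By~\eqref{eq:cond}, $f$ vanishes at both points of $P$ on the imaginary axis. So we may extend $f$ to be odd under the reflection.

The required property is immediate for the edges $a_ja_{j+1}$ and $a_jb_j$, and for the boundary edges of the central cell. For the fan it holds because $0\le f(v)\le\len{a_0v}$. Observation~\ref{obs:quad} gives $f(b_{j+1})-f(b_j)=\len{b_jb_{j+1}}$. Finally,
\[
|f(b_j)-f(a_{j+1})|=\bigl|\,\len{a_jb_j}-\len{a_ja_{j+1}}\,\bigr|\le\len{b_ja_{j+1}} .
\]
Hence $d(s,t)\ge 2f(b_n)$. As $\len{st}=2\operatorname{Re}b_n$, we obtain
\begin{equation}\label{eq:ratio}
\frac{d(s,t)}{\len{st}}\ \ge\ \frac{2\sin\theta_1+Y}{\sin2\theta_1+Y\cos\gamma},
\qquad\text{where}\quad
Y=\len{b_0b_n}=\lambda\sum_{j=0}^{n-1}T_jT_{j+1}h_j .
\end{equation}

\paragraph{The parameters.}
Take $T_0=0.547$ and $T_1=0.4413$. The following four quantities are then rational, and satisfy
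\[
\begin{gathered}
1.47746<2\sin\theta_1<1.47747,\qquad 2\sin(\theta_0-\theta_1)>0.33813,\\
\sin2\theta_1<0.99581,\qquad \cos\gamma<0.25850 .
\end{gathered}
\]
Also $\pi-2\theta_0=\pi-4\arctan 0.547>1.13944$. As $k\to\infty$, the left side of~\eqref{eq:cond} tends to a limit greater than $1.47757$. So~\eqref{eq:cond} holds for large $k$.

Let $T_j=T_1(n+1-j)/n$ for $1\le j\le n$. As $n\to\infty$, the terms with $j\ge1$ in the sum for $Y$ add up to $\int_0^{T_1}T^2(1-T^2)^{-1}\,dT+o(1)$. Therefore
\[
Y\ \longrightarrow\ \lambda\,\bigl(T_0T_1h_0+\artanh T_1-T_1\bigr)
>2.70104\,(0.033633+0.032544)>0.17874 .
\]
The right side of~\eqref{eq:ratio} increases with $Y$, so for large $n$ it exceeds
\[
\frac{1.47746+0.17874}{0.99581+0.17874\cdot0.25850}>1.5894 .
\]

The construction has collinear and cocircular points, but these can be avoided. The next lemma treats the angles as coordinates, as in the work of Dillencourt~\cite{dil} and Rivin~\cite{riv}.

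\begin{lemma}\label{lem:perturb}
Given a Delaunay triangulation of a set in convex position, there is an arbitrarily small perturbation after which the set is in strictly convex position and the same triangles form its only Delaunay triangulation.
\end{lemma}

\begin{proof}
The dual graph of the triangulation is a tree. So any assignment of positive angles that sum to $\pi$ in each triangle determines the vertices up to similarity, and does so continuously. Convexity says that the angles at each vertex sum to at most $\pi$. The Delaunay property says that the angles opposite each diagonal sum to at most $\pi$. These inequalities are linear. It therefore suffices to find one assignment satisfying all of them strictly, and to move the given angles slightly towards it.

To find one, put the vertices on a circle in the same cyclic order. The vertex inequalities are now strict, and the diagonal inequalities are equalities. Root the dual tree. In each triangle other than the root, subtract $2\varepsilon$ from the angle opposite the diagonal shared with its parent, and add $\varepsilon$ to the other two angles. The sum at every diagonal drops by at least $\varepsilon$, so all inequalities are strict for small $\varepsilon>0$.
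\end{proof}

The dilation of a fixed graph depends continuously on its vertices, so we have proved the following.

\begin{theorem}\label{thm:lower}
There is a finite set in strictly convex position whose Delaunay triangulation is unique and has dilation greater than $1.5894$.
\end{theorem}

Few points are needed to pass the earlier bound. With $k=3$ and $(T_0,\dots,T_4)=(0.547,\allowbreak 0.44,\allowbreak 0.33,\allowbreak 0.22,\allowbreak 0.11)$, condition~\eqref{eq:cond} holds, and~\eqref{eq:ratio} gives dilation greater than $1.582$ for the $26$ points of Figure~\ref{fig:poly}.

\section{Convex position does not approach the worst case}\label{sec:upper}

To separate $\rc$ from $\rho$ it is not enough to improve each convex example, because the gain could vanish as the number of points grows. We show that the gain can be made uniform. The only numerical fact about $\rho$ that we use is $3/2<\rho<2$, which follows from Theorem~\ref{thm:lower} and Xia's bound $\rho<1.998$~\cite{xia}.

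\begin{theorem}\label{thm:upper}
There is a constant $\delta>0$ such that every Delaunay triangulation of a finite set in convex position has dilation at most $\rho-\delta$.
\end{theorem}

\subsection{Preliminaries}

A \emph{corridor} from $s$ to $t$ is a Delaunay triangulation of a set in strictly convex position that has $s$ and $t$ as vertices, has at least one diagonal, and has all its diagonals crossing the segment $st$. Its triangles are ordered along $st$. The vertex $s$ belongs only to the first, and $t$ belongs only to the last. We always call the last triangle $abt$, and we put
\[
\alpha=\angle sta,\qquad \beta=\angle stb,\qquad e=(t-s)/\len{st}.
\]
The boundary consists of two paths from $s$ to $t$, the \emph{$a$-side} and the \emph{$b$-side}. For a vertex $v\ne s$, let $\ell(v)$ be the distance from $v$ to $t$ along its side. The \emph{deficit} of the corridor is
\[
\Delta=\rho\len{st}-d(s,t)\ \ge\ 0 .
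\]

Let $s,t$ be nonadjacent vertices in a Delaunay triangulation of a set in strictly convex position. The triangles crossed by $st$ form a corridor, and discarding the other triangles does not decrease $d(s,t)$. By Lemma~\ref{lem:perturb}, it therefore suffices to prove that $\Delta\ge\delta\len{st}$ for all corridors.

A corridor can be truncated in two ways.

\begin{obs}\label{obs:cut}
Consider a corridor from $s$ to $t$ with deficit $\Delta$.
\begin{enumerate}\itemsep0pt
\item[(i)] Let $v$ be a vertex that is not in the first triangle. The triangles up to and including the first one containing $v$ form a corridor from $s$ to $v$, with deficit at most $\Delta+3\ell(v)$.
\item[(ii)] Let $uv$ be a diagonal. The triangles preceding $uv$, together with $uvt$, form a corridor from $s$ to $t$, with deficit at most $\Delta+\max\{\ell(u)-\len{ut},\ \ell(v)-\len{vt}\}$.
\end{enumerate}
\end{obs}

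\begin{proof}
In (i), $\len{sv}\le\len{st}+\ell(v)$, and every path from $s$ to $v$ has length at least $d(s,t)-\ell(v)$. In (ii), the Delaunay condition holds at $uv$ because $t$ is not inside the circumcircle of the preceding triangle. A path to $t$ in the new corridor becomes a path in the old one when its last edge is replaced by the corresponding part of a side.
\end{proof}

Call a corridor \emph{long} if $d(s,t)\ge\frac32\len{st}$. A neighbor $v$ of $s$ satisfies $d(s,t)\le\len{sv}+\ell(v)\le\len{st}+2\ell(v)$. So in a long corridor, part (i) applies to every vertex $v$ with $\ell(v)<\len{st}/4$.

\begin{lemma}\label{lem:angle}
There is a constant $\kappa>0$ such that $\kappa\le\alpha,\beta\le\pi-\kappa$ in every long corridor. In such a corridor the line $sa$, and every vertex of the $a$-side other than $t$, has distance at least $\frac12\sin\kappa\cdot\min\{\len{st},\len{at}\}$ from $t$. The same holds with $b$ in place of $a$.
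\end{lemma}

\begin{proof}
Since $\alpha+\beta<\pi$, for the first claim it suffices to rule out a sequence of long corridors with $\alpha\to0$. Put $s=(0,0)$ and $t=(1,0)$. Let $\sigma$ be the angle at $s$ between $st$ and the $a$-side. If $\sigma$ stayed away from $\pi$ along a subsequence, the $a$-side would be a convex arc in the triangle with base $st$ and base angles $\sigma,\alpha$, and its length would tend to $1$. So $\sigma\to\pi$. The angle at $s$ between $st$ and the $b$-side then tends to $0$, and the same argument gives $\beta\to\pi$. It follows that all vertices with $0\le x\le1$ have $|y|=o(1)$, that the neighbor of $s$ on the $a$-side has $x<0$, and that $b$ has $x>1$.

Every Delaunay triangulation contains an $x$-monotone path from $s$ to $t$: list the sites whose Voronoi cells are met by a generic segment parallel and close to $st$~\cite{dfs}. Here this path must leave $s$ on the $b$-side and reach $t$ on the $a$-side. So it contains an edge from a vertex $u$ of the $b$-side to a vertex $v$ of the $a$-side with $0\le x_u\le x_v\le1$. Follow the $b$-side from $s$ to $u$, then $uv$, then the $a$-side to $t$. This path is $x$-monotone and consists of three convex arcs in a strip of width $o(1)$. Its length is $1+o(1)$, a contradiction.

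The distance from $t$ to the line $sa$ is $\len{st}\,\len{at}\sin\alpha/\len{sa}$, and $\len{sa}\le2\max\{\len{st},\len{at}\}$. By convexity, this line separates $t$ from the other vertices of the $a$-side.
\end{proof}

The next lemma limits the shortcuts that a point added outside the polygon can create.

\begin{lemma}\label{lem:unwind}
Suppose that $t$ is the origin and all other vertices of a corridor have $y<0$. Let $g$ be a point with $y_g>0$, and let $v$ be a vertex such that the segment $vg$ misses the interior of the polygon. Let $(\xi,0)$ be the point where $vg$ meets the $x$-axis. Then
\[
\len{vg}\ge d(v,t)+x_g\quad\text{if }\xi\le0,
\qquad
\len{vg}\ge d(v,t)-x_g\quad\text{if }\xi\ge0 .
\]
\end{lemma}

\begin{proof}
If $\xi=0$, then $v=t$ or $vt$ is a boundary edge, so $\len{vg}=d(v,t)+\len{tg}$. By symmetry, assume that $\xi<0$. Some supporting line at $v$ has the segment $vg$ on its closed outer side. Its outer normal $\nu$ is not vertical, and $\xi\nu_x\ge v\cdot\nu\ge t\cdot\nu=0$. Hence $\nu_x<0$.

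Roll this line clockwise around the polygon until it becomes the $x$-axis. The point $g$ stays on its closed outer side, because the normals with this property form a convex cone. The contact point $w$ travels along the boundary from $v$ to $t$. Let $u$ be the unit vector along the line in the direction of travel, and consider the distance traveled by $w$ plus $(g-w)\cdot u$. This quantity is constant while $w$ slides along an edge. It does not increase while the line turns about a vertex, since $u$ then turns towards the inner side. It starts at no more than $\len{vg}$ and ends at no less than $d(v,t)+x_g$.
\end{proof}

We can now prove Theorem~\ref{thm:upper} for corridors whose last triangle is large. The four points added in the proof play a role similar to that of the shield points in~\cite{bdlsv}.

\begin{lemma}\label{lem:ear}
There is a constant $0<c\le1$ such that every corridor satisfies
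\[
\Delta\ge c\,m,\qquad\text{where }\ m=\min\bigl\{\len{st},\ \max\{\len{at},\len{bt}\}\bigr\}.
\]
\end{lemma}

\begin{proof}
Suppose that $\Delta/m\to0$ along a sequence of corridors. We pass to subsequences freely, and all statements refer to sufficiently late terms. In particular, the corridors are long.

\medskip\noindent\emph{Step 1: choosing a scale.}
We claim that we may assume that $\Delta\to0$, $\len{st}\to\infty$ and $\len{at}\to\infty$, and that one of the following holds:
\begin{enumerate}\itemsep0pt
\item[(I)] $\len{bt}\to\infty$;
\item[(II)] $\len{bt}\to0$ and $\cos\beta\le1/\rho+o(1)$.
\end{enumerate}
Name the vertices so that $\len{at}\ge\len{bt}$. Scale so that $\Delta\le1$ and $m=K^4$, where $K\to\infty$.

Suppose first that no vertex of the $b$-side has $\ell\in[K,K^3]$. Let $v$ be the first vertex of that side with $\ell(v)<K$, possibly $v=t$, and apply Observation~\ref{obs:cut}(i). The new corridor has deficit at most $1+3K$, and $\len{sv}\ge K^4-K$. One edge at $v$ has length at least $K^3-K$. The other leads to the old $a$-side, so by Lemma~\ref{lem:angle} its length is at least $\frac12K^4\sin\kappa-K$. Dividing all lengths by $K^2$ gives (I).

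Otherwise some vertex $v$ of the $b$-side has $K\le\ell(v)\le K^3$. By the definition of $\rho$ we have $d(s,t)\le\rho\len{sv}+\ell(v)$, and so
\[
\rho\,(\len{st}-\len{sv})\le\ell(v)+1 .
\]
Since $\ell(v)/\len{st}\to0$, we have $\len{st}-\len{sv}=(t-v)\cdot e-o(\ell(v))$. By convexity, the directions of the boundary edges from $v$ to $t$ lie between those of $v-s$ and $t-b$. These two vectors make angles $o(1)$ and $\beta\ge\kappa$ with $e$, on opposite sides of $e$. Hence $(t-v)\cdot e\ge\ell(v)\cos\beta$, and it follows that $\cos\beta\le1/\rho+o(1)$. As $\len{bt}\le K^3$, dividing all lengths by $K^{7/2}$ gives (II).

\medskip\noindent\emph{Step 2: the picture near $t$.}
Let $D$ be the circumdisk of $abt$. Its radius $R$ is at least $\len{at}/2$, so $R\to\infty$. Put the origin at $t$ and let the $x$-axis be tangent to $D$, with $D$ below it. The polygon lies in the angle $atb$, so all its vertices except $t$ have $y<0$. Also $e_y\ge\sin\kappa$.

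In case (I), orient the $x$-axis so that $e_x\le0$. In case (II), the ray $tb$ makes the angle $\angle tab$ with one half of the axis, and this angle tends to $0$. Take that half to be the negative one, so that $e_x=\cos\beta+o(1)$. In both cases
\begin{equation}\label{eq:ex}
\rho\,e_x\le1+o(1).
\end{equation}
Moreover, uniformly over the vertices $v\ne t$ in any fixed bounded region,
\begin{equation}\label{eq:near}
x_v<0\qquad\text{and}\qquad |y_v|=o(|x_v|).
\end{equation}
Indeed, by Lemma~\ref{lem:angle} there are no such vertices in case (I), and in case (II) they all belong to the $b$-side. They then lie in the angle $stb$, which stays at an angle of at least $\kappa$ from the positive $x$-axis. They are not inside $D$, so $|y_v|\le\len{vt}^2/(2R)$. This gives~\eqref{eq:near}.

\medskip\noindent\emph{Step 3: four new points.}
Add the points
\[
g_1=(10^{12},10^8),\qquad g_2=(2000,1),\qquad g_3=(1900,51),\qquad g_4=(1995,4).
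\]
We first show that they lie outside all closed circumdisks of the corridor.

Each $g_j$ is on the same side of the line $sa$ as $t$, because the distance from $t$ to this line tends to infinity. In case (I) the same argument applies to the line $sb$. In case (II), the directed line $sb$ passes within $o(1)$ of the origin, has direction $e+o(1)$, and has $t$ on its right. By~\eqref{eq:ex}, the polar angle of $e$ lies between $45^\circ$ and $180^\circ$. The polar angles of the $g_j$ lie strictly between $0^\circ$ and $2^\circ$, so these points are also on its right.

Thus $g_j$ lies in the angle $asb$. Since $y_{g_j}>0$, the segment $sg_j$ crosses $ab$, and so it crosses every diagonal. At each diagonal, the part of the earlier circumdisk on the far side from $s$ is contained in the later circumdisk. So if $g_j$ were in any of the circumdisks, it would be in $D$, which it is not.

It follows that the enlarged set has a Delaunay triangulation $\mathcal T$ that contains the corridor. Every other edge of $\mathcal T$ has some $g_j$ as an endpoint and misses the interior of the polygon.

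Next we show that $tg_1$ and $g_2g_3$ are edges of $\mathcal T$. Consider the circles
\[
x^2+y^2-2\cdot10^{12}\,x+(10^{16}-10^8)\,y=0,
\qquad
(x-1625)^2+(y+624)^2=531250 .
\]
The first passes through $t$ and $g_1$, and has $g_2,g_3,g_4$ strictly outside. The second passes through $g_2$ and $g_3$, has $g_1,g_4$ strictly outside, and lies in the half-plane $x>0$. By~\eqref{eq:near}, all remaining vertices are strictly outside both circles. So both edges belong to every Delaunay triangulation of the enlarged set.

Now let $vg_j$ be an edge of $\mathcal T$ with $v$ a vertex of the corridor, and let it meet the $x$-axis at $(\xi,0)$. The points $g_2,g_3,g_4$ lie above the line $tg_1$ and lower than $g_1$. So for $j\ge2$ we must have $\xi\le0$, as otherwise $vg_j$ would cross $tg_1$. The point $g_4$ lies directly above the segment $g_2g_3$ and lower than $g_3$. So a segment from $g_4$ to $(\xi,0)$ with $\xi\le0$ crosses $g_2g_3$. Hence $g_4$ is adjacent to no vertex of the corridor.

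\medskip\noindent\emph{Step 4: the distance to $g_4$.}
We keep the notation $d$ for distances in the corridor. Put $f(v)=-d(v,t)$ for its vertices, and
\[
f(g_1)=-10^{12},\qquad f(g_2)=2000,\qquad f(g_3)=1900,\qquad f(g_4)=2005 .
\]
We check that $f(q)\le f(p)+\len{pq}$ for every edge $pq$ of $\mathcal T$, in both directions.
\begin{itemize}\itemsep0pt
\item If $p$ and $q$ are both in the corridor, this is the triangle inequality for $d$.
\item If $p$ is in the corridor and $q=g_j$, then $j\ne4$, and $\xi\le0$ unless $j=1$. The inequality follows from Lemma~\ref{lem:unwind}.
\item If $p=g_j$ and $q$ is in the corridor, then $f(q)\le-\len{qt}\le\len{pq}-\len{pt}\le\len{pq}+f(p)$.
\item Among the new points, $\len{g_2g_3}\ge100$, $\len{g_2g_4}\ge5$, and $\len{g_3g_4}^2=95^2+47^2>105^2$. For $j\ge2$,
\[
\len{g_1g_j}^2\ge(10^{12}-2000)^2+(10^8-51)^2>(10^{12}+2005)^2 .
\]
\end{itemize}
So every path from $s$ to $g_4$ in $\mathcal T$ has length at least $f(g_4)-f(s)=d(s,t)+2005$. But $\mathcal T$ has dilation at most $\rho$. Using $\len{st}\to\infty$, then~\eqref{eq:ex} and $\rho<2$, we get
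\[
d(s,t)+2005\le\rho\len{sg_4}=\rho\len{st}+\rho\,(1995e_x+4e_y)+o(1)\le\rho\len{st}+2003+o(1).
\]
Thus $\Delta\ge2-o(1)$, which contradicts $\Delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

The last triangle of a corridor can be arbitrarily small. However, a convex polygon turns by only $2\pi$ in total, so both sides are nearly straight over some range of scales that is not too small. We truncate the corridor there.

Let $c$ be as in Lemma~\ref{lem:ear}, and put $\tau=c/12$ and $N=\lceil2\pi/\tau\rceil$. Consider a corridor with $\len{st}=1$. If it is not long, then $\Delta\ge\rho-3/2$, so assume that it is long.

The intervals $(\tau^{3j+3},\tau^{3j}]$ for $1\le j\le N$ are disjoint. So for one of them, say $(\tau^3r,r]$, the exterior angles at the vertices $v$ with $\ell(v)$ in that interval sum to at most $\tau$. If $\ell(v)\le r$, then the boundary path from $v$ to $t$ turns by at most $\tau$, apart from a final part of length at most $\tau^3r$. Since $1-\cos\tau\le\tau^2$, this gives
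\begin{equation}\label{eq:straight}
\ell(v)-\len{vt}\le2\tau^3r+\tau^2\ell(v).
\end{equation}

Suppose first that one of the sides has no vertex with $\ell\in[\tau^2r,r]$. Let $v$ be its first vertex with $\ell(v)<\tau^2r$, possibly $v=t$. The boundary edge arriving at $v$ has length at least $r/2$, and $\len{sv}\ge r/2$. Observation~\ref{obs:cut}(i) and Lemma~\ref{lem:ear} give $\Delta+3\tau^2r\ge cr/2$. Hence $\Delta\ge cr/4$.

Suppose now that both sides have such a vertex. Then both ends of the last diagonal have $\ell\le r$. Let $uv$ be the first diagonal with this property, and put $M=\max\{\ell(u),\ell(v)\}$. One of $u,v$ is the first vertex of its side with $\ell\le r$, so $M\ge\tau^2r$. By~\eqref{eq:straight}, both $\ell(u)-\len{ut}$ and $\ell(v)-\len{vt}$ are at most $3\tau M$. In particular $\max\{\len{ut},\len{vt}\}\ge M/2$. Observation~\ref{obs:cut}(ii) and Lemma~\ref{lem:ear} give $\Delta+3\tau M\ge cM/2$. Hence $\Delta\ge cM/4\ge c\tau^2r/4$.

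Since $r\ge\tau^{3N}$, the theorem holds with $\delta=\min\{\rho-3/2,\ c\,\tau^{3N+2}/4\}$. \qed

\section{Open problems}

Together with~\cite{mcd}, our results give $1.5894<\rc<\rho\le1.5949$. The exact value of $\rc$ remains open. Our proof of Theorem~\ref{thm:upper} gives no useful numerical value for $\delta$, and an explicit bound such as $\rc<1.59$ would be of interest. Numerically, the best parameters in Section~\ref{sec:lower} give about $1.58948$. We have found no better convex example, but we have no proof that this family is optimal.

\end{document}
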